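\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\val}{\mathit{val}}
\newcommand{\cP}{{\cal P}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{{\mathbb{E}}}

\def\qed{\hfill$\Box$\medskip}
\def\proof{\noindent {\bf Proof. \ }}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Constant Approximation for Min-Power Strong $k$-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Power Assignment one selects a spanning subgraph $H$ of a directed graph
with nonnegative arc costs, and every vertex pays for the most expensive arc
of $H$ that leaves it. We take the input to be bidirected, with equal costs in
the two directions, and ask that $H$ stay strongly connected after any $k-1$
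vertices fail. The case $k=1$ is the problem of Chen and Huang (1989), for
which Calinescu obtained the ratio $1.85$. For general $k$, the known ratios
grow at least linearly with $k$, even for points in the plane.

We give a deterministic polynomial-time algorithm with ratio $23.5$, with $k$
part of the input. It first meets the degree requirements, and then completes
the solution with the min-cost algorithm of Belgi and Nutov (2026). The main
step is to prove that the fractional {\em cost} of the completion is at most
twice the optimum {\em power}.

The bound $23.5$ also holds for the integrality gap of a natural linear
program. In contrast, we show that the problem is hard to approximate within
$2^{\log^{1-\eps} n}$ if the input is not bidirected, or if arcs fail instead
of vertices.
\end{abstract}

\section{Introduction}

Power Assignment models the choice of transmission ranges in a wireless
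network. The input is a simple directed graph $G=(V,E)$ with costs
$c:E \rightarrow R_+$, where $c(uv)$ is the energy that $u$ needs in order to
reach $v$. One transmission reaches all receivers in range. In a spanning
subgraph $H$, vertex $u$ therefore has {\em power}
$p_H(u) = \max_{uv \in H} c(uv)$, and we wish to minimize
$p(H) = \sum_{u \in V} p_H(u)$.

We assume that the input is {\em bidirected}: if $uv \in E$, then $vu \in E$
and $c(vu)=c(uv)$. This is the case whenever cost is a function of distance.
The solution may use a link in one direction only. A directed graph is
{\em strongly $k$-connected} if it has more than $k$ vertices and remains
strongly connected after the deletion of any set of fewer than $k$ vertices.
{\em Min-Power Strong $k$-Connectivity} asks for a strongly $k$-connected
spanning subgraph of minimum power.

For $k=1$, Chen and Huang \cite{CH89} obtained the ratio $2$ and Calinescu
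\cite{C12} the ratio $1.85$. For $k=2$, Calinescu and Wan \cite{CW06} obtained
the ratio $4$. For general $k$, Carmi, Katz, Segal, and Shpungin \cite{CKSS07}
gave an $O(k)$-approximation for points in the plane. We know of no earlier
ratio that is $o(k)$, even in that special case.

Much more is known about the {\em symmetric} version, in which $H$ must itself
be bidirected. After the $O(k)$ ratios of \cite{HIM03,JKMWY05}, Hajiaghayi,
Kortsarz, Mirrokni, and Nutov \cite{HKMN07} reduced it to two problems: meeting
degree requirements with minimum power, and min-cost $k$-connectivity. The
ratio for the first went from $O(\log^4 n)$ \cite{HKMN07} to $O(\log n)$
\cite{KMNT11}, to $O(\log k)$ \cite{CN11}, and recently to $2$ \cite{BNcover}.
For the second, Belgi and Nutov \cite{BN26} have just obtained the first
constant ratios valid for all $k$. So the symmetric version now has a constant
ratio. This does not carry over to our problem, because the best bidirected
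solution can use about $k$ times the optimum power (Section \ref{s_prel}).

We obtain the ratio $23.5$ for Min-Power Strong $k$-Connectivity, for all $k$.
We keep the two-phase plan of \cite{HKMN07}, and use the algorithm of
\cite{BN26} as a black box in the second phase. What has to be replaced is the
link between cost and power. In the symmetric version, a minimal completion of
the first phase is a forest, and the cost of an undirected forest is at most
its power. With one-way links this fails, since a vertex pays only once for
any number of outgoing arcs.

For $k=1$, the link is that the optimum contains an incoming arborescence, in
which every vertex pays for its single outgoing arc \cite{CH89}. Lando and
Nutov \cite{LN10} extended this idea to $k$-connectivity towards one root.
However, certifying $k$-connectivity in this way takes $k$ roots, and a factor
of $k$ is lost again. Our lower bound averages over {\em all} roots, in the
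dual of the min-cost linear program. Once all degrees are at least $k$, each
vertex is charged by fewer than $n-k$ roots, where $n=|V|$, while each violated
cut has more than $n-k$ roots on its two sides together. The roots on one side
are handled directly, and those on the other side by reversing all arcs. The
resulting factor is $2$ for every $k$, and it is tight.

Section \ref{s_lp} proves the same ratio against a linear program that extends
the one used in \cite{CQ12,C12}. Section \ref{s_hard} shows that a constant
ratio is unlikely if we drop the assumption that the input is bidirected, or
if we protect against the failure of arcs instead of vertices.

\section{Preliminaries}
\label{s_prel}

Until Section \ref{s_hard}, $G$ is bidirected and strongly $k$-connected
(otherwise there is no solution). We put
\[ d = n-k \geq 1 . \]
Spanning subgraphs are identified with their sets of arcs, and $c(F)$ is the
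total cost of $F$. Adding an arc raises the power by at most its cost, so
$p(H \cup F) \leq p(H) + c(F \setminus H)$. A {\em degree cover} is a set
$J \subseteq E$ in which every vertex has indegree and outdegree at least $k$.
Every feasible solution is a degree cover.

As in \cite{C12}, if $r$ is the cost of some arc leaving $u$, the {\em star}
$S=S(u,r)$ consists of the arcs leaving $u$ that cost at most $r$. Its center
is $u$ and its power is $p(S)=r$. Fix an optimum solution $\OPT$, of power
$\opt$. We may assume that $\OPT$ is the union of the $n$ stars
$S(u,p_{\OPT}(u))$.

A {\em pair} $(A,B)$ consists of two disjoint nonempty sets of vertices. Its
{\em demand} is
\[ f(A,B) = k - |V \setminus (A \cup B)| = |A|+|B|-d . \]
An arc $uv$ {\em covers} $(A,B)$ if $u \in A$ and $v \in B$. A set of arcs, for
example a star, covers a pair if one of its arcs does. If a spanning subgraph
does not cover $(A,B)$, deleting $V \setminus (A \cup B)$ destroys its strong
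connectivity, and every disconnecting set of vertices arises in this way.
Hence a spanning subgraph is strongly $k$-connected if and only if it covers
all pairs of positive demand.

\begin{fact}
\label{f_stars}
Every pair $(A,B)$ is covered by at least $\min\{|A|,f(A,B)\}$ of the $n$
stars of $\OPT$.
\end{fact}
\proof
Let $A' \subseteq A$ contain the vertices whose stars do not cover $(A,B)$. If
$A'$ is empty, we are done. Otherwise $\OPT$ does not cover $(A',B)$, so
$0 \geq f(A',B) = f(A,B) - |A \setminus A'|$.
\qed

For a vector $x$ on the arcs, $x(A,B)$ is the sum of $x_e$ over the arcs $e$
covering $(A,B)$. Given costs $c':E \rightarrow R_+$, the set-pair relaxation
\cite{FJ95} of min-cost strong $k$-connectivity has value
\[
\tau(c') = \min \Big\{ \sum_{e \in E} c'(e) x_e \; : \; x \in [0,1]^E, \;\;
x(A,B) \geq f(A,B) \mbox{ for all pairs } (A,B) \Big\} .
\]
We use the following result, whose proof does not require a bidirected input.

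\begin{theorem}[Belgi and Nutov {\cite[Theorem 2 and Section 1.5]{BN26}}]
\label{t_bn}
Given a simple strongly $k$-connected directed graph with nonnegative costs
$c'$, one can find in polynomial time a strongly $k$-connected spanning
subgraph of cost at most $\gamma + 11\,\tau(c')$, where $\gamma$ is the minimum
$c'$-cost of a degree cover.
\end{theorem}

The following example shows that neither bidirected solutions nor min-cost
solutions give a ratio below $k$. Let $k \geq 2$. Take a complete graph with
zero costs on the union of disjoint sets $Z_0,Z_1,\ldots,Z_m$, each of size
$k$. For $1 \leq i \leq m$, add a vertex $v_i$, joined to $Z_i$ by edges of
cost $1$ and to $Z_0$ by edges of cost $k$. Give power $1$ to each $v_i$ and
power $k$ to each vertex of $Z_0$. Then each $v_i$ has $k$ out-neighbors and
$k$ in-neighbors in the complete graph, so $\opt \leq m+k^2$. In a bidirected
solution, either $v_i$ has power $k$, or all $k$ vertices of $Z_i$ have power
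$1$. Such a solution has power at least $mk$. A min-cost solution contains all
arcs of cost $1$, and so has power $m(k+1)$. Now let $m \rightarrow \infty$.

\section{The Approximation Algorithm}
\label{s_alg}

Our main result is the following.

\begin{theorem}
\label{t_main}
Min-Power Strong $k$-Connectivity, with $k$ part of the input, has a
deterministic polynomial-time algorithm with approximation ratio $23.5$.
\end{theorem}

The proof has four steps.
\begin{enumerate}
\item We describe the algorithm and check that its output is feasible
(Lemma \ref{l_feasible}).
\item The first phase finds a degree cover $J$ of power at most $(3/2)\opt$
(Lemma \ref{l_cover}).
\item Every packing of the pairs left uncovered by $J$ has value at most
$2\opt$ (Lemmas \ref{l_root} and \ref{l_packing}). This is the new lower bound.
\item By duality, $J$ has a fractional completion of cost at most $2\opt$
(Lemma \ref{l_tau}), to which Theorem \ref{t_bn} applies.
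\end{enumerate}

\subsection{The algorithm}

Let $w(u)$ be the cost of the $k$th cheapest arc leaving $u$, and let
$R(u) = \{ c(uv) \; | \; uv \in E, \ c(uv) \geq w(u) \}$. In a degree cover, the
power of $u$ belongs to $R(u)$. We introduce a variable $y_S$ for every star
$S=S(u,r)$ with $r \in R(u)$. For real $s \geq 0$, write
\[ Y_u(s) = \sum_{r \in R(u), \; r \geq s} y_{S(u,r)} . \]
The linear program {\bf LPD}, which has polynomial size, is
\[ \mbox{minimize } \sum_S y_S \, p(S) \mbox{ \ subject to} \]
\begin{eqnarray}
\sum_{r \in R(u)} y_{S(u,r)} = 1 & & \forall \; u \in V \label{c_one} \\
\sum_{u \,|\, uv \in E} Y_u(c(uv)) \geq k & & \forall \; v \in V \label{c_in} \\
y_S \geq 0 & & \forall \; S . \nonumber
\end{eqnarray}
Let $\opt_D$ be its optimum. The stars of $\OPT$ give a feasible solution, so
$\opt_D \leq \opt$.

Given an optimum solution $y$, define independent random variables
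$P(u) \in R(u)$, for $u \in V$, by
\[ \Pr [ P(u) \geq s ] = \min \{ 1, \, (3/2) Y_u(s) \} . \]
This is a distribution on $R(u)$, since $Y_u$ decreases from $1$ to $0$ with
all its jumps at points of $R(u)$. Let $N(v)$ be the number of arcs $uv$ with
$c(uv) \leq P(u)$, and let
\[ \Phi = \sum_{u \in V} P(u) + \sum_{v \in V} w(v) \, 2^{\,k-1-N(v)} . \]
The second sum will pay for raising the indegrees that are too small.
Rounding followed by such an alteration is a standard method for covering
problems \cite{S01}. The repair by cheapest edges is as in \cite{KMNT11,CN11}.

\begin{tabbing}
\ \ \ \= \ \ \ \= \ \ \ \= \kill
Algorithm {\bf Cover-and-Complete:} \\
\> Compute an optimum solution $y$ of LPD \\
\> For each $u \in V$ in turn do \\
\> \> fix $P(u) \in R(u)$ so as to minimize the conditional expectation of $\Phi$ \\
\> $J \leftarrow \bigcup_{u \in V} S(u,P(u))$ \\
\> While some $v$ has indegree less than $k$ in $J$ do \\
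\> \> add to $J$ an arc $uv \notin J$ with $c(uv) \leq w(v)$ \\
\> Let $c_J(e)=0$ for $e \in J$, and $c_J(e)=c(e)$ for $e \in E \setminus J$ \\
\> $F \leftarrow$ the subgraph given by Theorem \ref{t_bn} for the costs $c_J$ \\
\> Output $J \cup F$
\end{tabbing}

\begin{lemma}
\label{l_feasible}
The algorithm runs in polynomial time, the final set $J$ is a degree cover,
and the output is strongly $k$-connected.
\end{lemma}
\proof
Let $q_{uv} = \Pr[P(u) \geq c(uv)]$. The arcs entering $v$ have distinct tails,
so by independence
\begin{equation}
\label{e_product}
\Ex \big[ 2^{-N(v)} \big] = \prod_{u \,|\, uv \in E} (1 - q_{uv}/2) .
\end{equation}
After $P(u)$ is fixed, the same formula holds with $q_{uv} \in \{0,1\}$. Thus
the conditional expectations can be computed exactly in polynomial time.

Since $P(u) \geq w(u)$, all outdegrees in $J$ are at least $k$. As $G$ is
bidirected, at least $k$ arcs of cost at most $w(v)$ enter $v$. Hence the
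{\bf while} loop always finds an arc, and it ends with a degree cover. The
output contains $F$, which is strongly $k$-connected.
\qed

\subsection{Approximation ratio analysis}

We begin with the first phase.

\begin{lemma}
\label{l_cover}
$p(J) \leq (3/2) \opt_D$.
\end{lemma}
\proof
The {\bf while} loop adds $\max\{0,k-N(v)\}$ arcs entering $v$, each of cost at
most $w(v)$. Every integer $j$ satisfies $\max\{0,j\} \leq 2^{j-1}$. So $p(J)$
is at most the final value of $\Phi$. Fixing the variables never increases the
conditional expectation, and it remains to bound the initial $\Ex[\Phi]$.

Let $p_y(u) = \sum_{r \in R(u)} r \, y_{S(u,r)} = \int_0^\infty Y_u(s) \, ds$.
Since $Y_u(s)=1$ for $s \leq w(u)$,
\begin{equation}
\label{e_power}
\Ex[P(u)] \leq w(u) + \frac{3}{2} \int_{w(u)}^{\infty} Y_u(s) \, ds
= \frac{3}{2} \, p_y(u) - \frac{1}{2} \, w(u) .
\end{equation}
For an arc $uv$, put $a = Y_u(c(uv)) \in [0,1]$. We claim that
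$1-q_{uv}/2 \leq 2^{-a}$. If $q_{uv}=1$, this follows from $a \leq 1$.
Otherwise $1-q_{uv}/2 = 1-3a/4 \leq e^{-3a/4} \leq 2^{-a}$, as $\ln 2 < 3/4$.
Now (\ref{e_product}) and Constraint (\ref{c_in}) give
$\Ex[2^{-N(v)}] \leq 2^{-k}$. The second sum in $\Phi$ therefore has
expectation at most $\frac12 \sum_v w(v)$. Adding (\ref{e_power}) over all $u$
gives $\Ex[\Phi] \leq \frac32 \sum_u p_y(u) = \frac32 \opt_D$.
\qed

In the next four statements, $J$ is an {\em arbitrary} degree cover. Call a
pair {\em open} if it has positive demand and $J$ does not cover it. For
$t \in V$, let
\[ U_t = \{ u \in V \setminus \{t\} \; | \; ut \notin J \} . \]
The following count of non-neighbors is also used in \cite{BN26}.

\begin{fact}
\label{f_open}
Every vertex belongs to at most $d-1$ of the sets $U_t$. Every open pair
$(A,B)$ has $|A| > f(A,B)$, and so is covered by at least $f(A,B)$ stars of
$\OPT$.
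\end{fact}
\proof
A vertex $u$ has at least $k$ out-neighbors in $J$, which leaves at most
$n-1-k=d-1$ vertices $t$ with $u \in U_t$. If $(A,B)$ is open and $u \in A$,
then $u \in U_t$ for all $t \in B$. Thus $|B| \leq d-1$ and
$f(A,B) = |A|+|B|-d < |A|$. Now use Fact \ref{f_stars}.
\qed

A {\em packing} for $J$ gives a weight $\pi(A,B) \geq 0$ to every open pair, so
that
\begin{equation}
\label{e_pack}
\sum_{(A,B) \mbox{\scriptsize \ covered by } e} \pi(A,B) \leq c(e)
\qquad \forall \; e \in E .
\end{equation}
Its {\em value} is $\val(\pi) = \sum f(A,B) \pi(A,B)$. A star may cover pairs
of total weight much larger than its power, as each of its arcs has its own
constraint (\ref{e_pack}). The next lemma removes this difficulty for the
pairs whose second set contains a given root $t$.

\begin{lemma}
\label{l_root}
Let $\pi$ be a packing for $J$ and let $t \in V$. There are nonnegative weights
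$\pi'$ on the open pairs such that:
\begin{enumerate}
\item[(i)]
$\sum f(A,B) \pi'(A,B) \geq \sum_{(A,B) \,|\, t \in B} f(A,B) \pi(A,B)$.
\item[(ii)]
For every star $S$, the total $\pi'$-weight of the pairs covered by $S$ is at
most $p(S)$. It is zero if the center of $S$ is not in $U_t$.
\end{enumerate}
\end{lemma}
\proof
Let $\cP$ be the family of all pairs $(A,B)$, of any demand, that have
$t \in B$ and are not covered by $J$. Define $\pi_t$ on $\cP$ to be $\pi$ on
the open pairs and zero on the others. Consider all $\sigma:\cP \rightarrow R_+$
that satisfy (\ref{e_pack}) and have
\[
\sum_{\cP} \sigma = \sum_{\cP} \pi_t
\qquad \mbox{and} \qquad
\sum_{\cP} f \sigma = \sum_{\cP} f \pi_t .
\]
They form a compact set, which contains $\pi_t$. Put $h(A,B)=|A|-|B|$, and
choose $\sigma$ in this set to maximize $\sum_{\cP} h^2 \sigma$.

Call $(A_1,B_1)$ and $(A_2,B_2)$ {\em nested} if $A_1 \subseteq A_2$ and
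$B_1 \supseteq B_2$, or the same holds with the indices exchanged. We claim
that two pairs of positive $\sigma$-weight with $A_1 \cap A_2 \neq \emptyset$
are nested. Suppose they are not, and form the two {\em corners}
\[
(A_1 \cap A_2, \; B_1 \cup B_2)
\qquad \mbox{and} \qquad
(A_1 \cup A_2, \; B_1 \cap B_2) .
\]
Both are pairs, because $A_1 \cap A_2 \neq \emptyset$ and $t \in B_1 \cap B_2$.
An arc that covers a corner covers one of the two original pairs, and an arc
that covers both corners covers both original pairs. In particular $J$ covers
neither corner, so the corners belong to $\cP$.

Move the same small positive weight from each original pair to one corner
each. By the previous paragraph, (\ref{e_pack}) still holds. The sum of $f$
over the corners equals its sum over the original pairs, and the same is true
for $h$. So the two equations on $\sigma$ still hold. The value of $h$ on the
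first corner is
\[
h(A_1,B_1) - |A_1 \setminus A_2| - |B_2 \setminus B_1|
= h(A_2,B_2) - |A_2 \setminus A_1| - |B_1 \setminus B_2| .
\]
As the pairs are not nested, this is strictly smaller than both $h(A_1,B_1)$
and $h(A_2,B_2)$. By strict convexity $\sum h^2 \sigma$ increases, a
contradiction. This proves the claim.

Let $\pi'$ equal $\sigma$ on the open pairs of $\cP$, and zero on all other
open pairs. We have discarded only pairs of nonpositive demand, so (i) holds.

For (ii), let $S$ have center $u$, and consider the pairs $(A,B)$ of positive
$\pi'$-weight that $S$ covers. Suppose there is at least one. It has $u \in A$
and $t \in B$ and is not covered by $J$, so $u \in U_t$. All these pairs have
$u \in A$, so by the claim their sets $B$ form a chain under inclusion. The star
$S$ contains an arc $uv$ with $v$ in the smallest set of the chain. This single
arc covers all the pairs under consideration. By (\ref{e_pack}), their total
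weight is at most $c(uv) \leq p(S)$.
\qed

We now average over the roots.

\begin{lemma}
\label{l_packing}
Every packing $\pi$ for $J$ has $\val(\pi) \leq 2 \, \frac{d-1}{d+1} \, \opt$.
\end{lemma}
\proof
Fix $t$ and take $\pi'$ from Lemma \ref{l_root}. Using (i), then Fact
\ref{f_open}, and then (ii), we get
\begin{equation}
\label{e_root}
\sum_{(A,B) \,|\, t \in B} f(A,B) \pi(A,B)
\leq \sum_{S \mbox{\scriptsize \ star of } \OPT} \;
\sum_{(A,B) \mbox{\scriptsize \ covered by } S} \pi'(A,B)
\leq \sum_{u \in U_t} p_{\OPT}(u) .
\end{equation}
Add these inequalities over all $t \in V$. On the left, $(A,B)$ appears $|B|$
times. On the right, by Fact \ref{f_open}, each vertex appears at most $d-1$
times. Hence
\begin{equation}
\label{e_heads}
\sum_{(A,B)} |B| \, f(A,B) \, \pi(A,B) \leq (d-1) \, \opt .
\end{equation}
This holds for every degree cover and every packing for it.

Let $\bar{J} = \{ vu \; | \; uv \in J \}$. Since $G$ is bidirected, $\bar{J}$ is
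a degree cover of $G$. The pair $(B,A)$ is open for $\bar{J}$ exactly when
$(A,B)$ is open for $J$, and the two have equal demands. The arc $vu$ covers
$(B,A)$ exactly when $uv$ covers $(A,B)$, and $c(vu)=c(uv)$. Thus
$\bar{\pi}(B,A) = \pi(A,B)$ is a packing for $\bar{J}$. Applying
(\ref{e_heads}) to $\bar{J}$ and $\bar{\pi}$, with the same solution $\OPT$,
gives
\begin{equation}
\label{e_tails}
\sum_{(A,B)} |A| \, f(A,B) \, \pi(A,B) \leq (d-1) \, \opt .
\end{equation}
Every open pair has $|A|+|B| = d+f(A,B) \geq d+1$. Adding (\ref{e_heads}) and
(\ref{e_tails}) yields $(d+1) \val(\pi) \leq 2(d-1) \opt$.
\qed

As in the algorithm, $c_J$ is zero on $J$ and equals $c$ elsewhere.

\begin{lemma}
\label{l_tau}
$\tau(c_J) \leq 2 \, \frac{d-1}{d+1} \, \opt$.
\end{lemma}
\proof
Consider minimizing $\sum_e c(e) z_e$ over $z \geq 0$, subject to
$z(A,B) \geq f(A,B)$ for all open pairs. This linear program is feasible: $E$
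covers every open pair, so we may take $z_e=k$ for all $e$. Its dual asks for a
packing of maximum value. By Lemma \ref{l_packing}, an optimum $z$ costs at
most $2 \frac{d-1}{d+1} \opt$.

Set $x_e=1$ for $e \in J$, and $x_e = \min\{1,z_e\}$ for the other arcs. Then
$x \in [0,1]^E$ and $\sum_e c_J(e) x_e \leq \sum_e c(e) z_e$. We prove
$x(A,B) \geq f(A,B)$ for all pairs by induction on $|A|+|B|$, following an
argument from \cite[Section 1.3]{BN26}. We may assume $f(A,B) \geq 1$.

If no arc with $x_e=1$ covers $(A,B)$, then the pair is open and
$x(A,B) = z(A,B) \geq f(A,B)$. Otherwise, let $uv$ cover $(A,B)$ with
$x_{uv}=1$. If $f(A,B)=1$, we are done. If $f(A,B) \geq 2$, then
$|A|+|B| \geq d+2 \geq 3$, so we can remove $u$ from $A$ or $v$ from $B$ and
still have a pair. The removal lowers the demand by exactly $1$, and lowers
$x(A,B)$ by at least $1$. The induction hypothesis finishes the proof.
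\qed

Lemma \ref{l_tau} is tight. Let $k=1$, take $m+1$ disjoint edges $a_i b_i$ of
cost zero, for $0 \leq i \leq m$, and join $a_0$ to each of $a_1,\ldots,a_m$ by
an edge of cost $1$. Let $J$ consist of the arcs of cost zero. Then $d=2m+1$,
$\opt=m+1$, and $\tau(c_J)=2m$, so equality holds.

\medskip
\noindent {\bf Proof of Theorem \ref{t_main}. \ }
By Lemma \ref{l_feasible}, the output is feasible and is computed in polynomial
time. The degree cover $J$ has $c_J$-cost zero, so Theorem \ref{t_bn} applies
with $\gamma=0$ and gives $c(F \setminus J) = c_J(F) \leq 11 \, \tau(c_J)$. By
Lemmas \ref{l_cover} and \ref{l_tau},
\[
p(J \cup F) \leq p(J) + c(F \setminus J)
\leq \left( \frac{3}{2} + 22 \, \frac{d-1}{d+1} \right) \opt \leq 23.5 \, \opt .
\]
\qed

More generally, any min-cost algorithm whose output costs at most
$\beta \, \tau(c')$ gives the ratio $3/2+2\beta$ for Min-Power Strong
$k$-Connectivity.

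\section{Linear Programming Relaxation}
\label{s_lp}

Fact \ref{f_stars} suggests the following linear program {\bf LPS}, which has a
variable $y_S$ for every star.
\[ \mbox{minimize } \sum_S y_S \, p(S) \mbox{ \ subject to} \]
\begin{eqnarray}
\sum_{S \mbox{\scriptsize \ with center } u} y_S = 1
& & \forall \; u \in V \label{c_star_one} \\
\sum_{S \mbox{\scriptsize \ covering } (A,B)} y_S \geq \min\{|A|,f(A,B)\}
& & \forall \mbox{ pairs } (A,B) \label{c_star_pair} \\
y_S \geq 0 & & \forall \; S . \nonumber
\end{eqnarray}
Its integer solutions are exactly the choices of one star per vertex whose
union is strongly $k$-connected. For $k=1$ it is the relaxation of
\cite{CQ12,C12}, with the normalization (\ref{c_star_one}) added. Let $\opt^*$
be its optimum. The algorithm does not need to solve LPS.

\begin{theorem}
\label{t_lp}
The output of {\bf Cover-and-Complete} has power at most $23.5 \, \opt^*$. In
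particular, the integrality gap of LPS is at most $23.5$ for all $k$.
\end{theorem}
\proof
Let $y^*$ be an optimum solution of LPS, and let $p^*(u)$ be the sum of
$y^*_S \, p(S)$ over the stars with center $u$. The analysis used $\OPT$ in two
places: in $\opt_D \leq \opt$, and in (\ref{e_root}). We redo both with $y^*$.

Fix $u$, and let $B$ contain all vertices other than $u$ and the heads of its
$k-1$ cheapest arcs. Then $|B|=d$ and $f(\{u\},B)=1$. By (\ref{c_star_one}) and
(\ref{c_star_pair}), every star with center $u$ and positive weight covers
$(\{u\},B)$, and so has power at least $w(u)$. Constraint (\ref{c_star_pair})
for $(V \setminus \{v\},\{v\})$ is Constraint (\ref{c_in}). Thus $y^*$ is
feasible for LPD, and $\opt_D \leq \opt^*$.

An open pair has $|A| > f(A,B)$, so the right side of (\ref{c_star_pair}) is
$f(A,B)$. Lemma \ref{l_root} holds for all stars, and therefore
\[
\sum_{(A,B) \,|\, t \in B} f(A,B) \pi(A,B)
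\leq \sum_S y^*_S \sum_{(A,B) \mbox{\scriptsize \ covered by } S} \pi'(A,B)
\leq \sum_{u \in U_t} p^*(u) .
\]
This replaces (\ref{e_root}). Since $\sum_u p^*(u) = \opt^*$, the rest of the
analysis holds with $\opt^*$ in place of $\opt$.
\qed

\section{Hardness of Two Variants}
\label{s_hard}

Call a problem {\em hard} if, for every fixed $\eps>0$, a polynomial-time
algorithm with ratio $2^{\log^{1-\eps} n}$ would imply
$\mathrm{NP} \subseteq \mathrm{DTIME}(n^{\mathrm{polylog}\, n})$. This notion is
not affected by polynomial changes in the size of the instance, or by constant
factors in the ratio. We start from two problems known to be hard.

\begin{itemize}
\item {\em Min-Rep} \cite{K01}. The input is a bipartite graph whose vertices,
called labels, are partitioned into left groups $L_i$ and right groups $R_j$,
all of the same size $q$. We call $(i,j)$ a {\em superedge} if some edge joins
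$L_i$ to $R_j$. A set of labels {\em satisfies} it if the set contains both
ends of such an edge. The goal is a smallest set satisfying all superedges.

\item {\em Directed Min-Power $k$-Edge-Disjoint Paths} \cite{HKMN07}. The input
is a directed graph with arbitrary nonnegative costs, two vertices $s,t$, and
$k$. The goal is a subgraph of minimum power containing $k$ arc-disjoint paths
from $s$ to $t$.
\end{itemize}

The first reduction is in the spirit of those of Kortsarz, Krauthgamer, and Lee
\cite{KKL04} for min-cost problems.

\begin{theorem}
\label{t_directed}
If the input is not required to be bidirected, Min-Power Strong
$k$-Connectivity is hard, even with costs in $\{0,1\}$.
\end{theorem}
\proof
Given an instance of Min-Rep, put $k=q+1$. The vertices are the labels, a set
$Z$ of size $k$, and, for each superedge $e=(i,j)$, a set $K_e$ of size $k$ and
a vertex $v_{e,b}$ for each $b \in R_j$. The arcs of cost $0$ go
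\begin{itemize}
\item from every vertex to every other vertex that lies in $Z$, and from every
vertex of $Z$ to every label;
\item from $b$ to $v_{e,b}$, and in both directions between $v_{e,b}$ and every
vertex of $K_e$.
\end{itemize}
For $e=(i,j)$, the arcs of cost $1$ go from every $b \in R_j$ to every vertex of
$K_e$, and from $a$ to $v_{e,b}$ for every edge $ab$ with $a \in L_i$ and
$b \in R_j$. A solution may be assumed to consist of all arcs of cost $0$ and
all arcs leaving some set $X$ of labels, at power $|X|$. We show that it is
feasible if and only if $X$ satisfies all superedges.

Suppose $X$ satisfies all superedges, and delete at most $k-1$ vertices. Some
$z \in Z$ survives. Every surviving vertex reaches $z$, and $z$ reaches the
surviving labels and the surviving vertices of $Z$. Let $e=(i,j)$ be satisfied
by the edge $ab$. The $k$ sets $\{b\}$, $\{a,v_{e,b}\}$, and $\{b',v_{e,b'}\}$
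for $b' \in R_j \setminus \{b\}$ are disjoint, so one of them survives entirely.
Through it, $z$ reaches every surviving vertex of $K_e$. There is at least one
such vertex, and it reaches all surviving $v_{e,b'}$ with $b' \in R_j$. So the
remaining graph is strongly connected.

Now suppose $X$ does not satisfy $e=(i,j)$. Delete the $q=k-1$ vertices of
$(X \cap R_j) \cup \{ v_{e,b} \; | \; b \in R_j \setminus X \}$. No remaining
arc enters the set $K_e \cup \{ v_{e,b} \; | \; b \in X \cap R_j \}$, so it
cannot be reached from $Z$.
\qed

A directed graph is {\em strongly $k$-arc-connected} if at least $k$ arcs leave
every nonempty proper set of vertices. For this requirement and bidirected
input, Calinescu and Wan \cite{CW06} obtained the ratio $2k$. Here a bidirected
input turns out not to help, because a large star can imitate a one-way arc.

\begin{theorem}
\label{t_arc}
Finding a strongly $k$-arc-connected spanning subgraph of minimum power is
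hard, even when the input is simple and bidirected.
\end{theorem}
\proof
Take an instance of Directed Min-Power $k$-Edge-Disjoint Paths, with optimum
$\opt>0$. In this proof $n$ is its total number of vertices and arcs, so
$k \leq n$. By trying all possibilities, we may assume that we know the largest
cost $M$ in an optimum solution. Note that $M \leq \opt$. Delete all arcs
costing more than $M$.

First we pass to global connectivity, as in \cite{LN10}. Add $k$ parallel arcs
of cost zero from $t$ to every other vertex, and from every vertex other than
$s$ to $s$. No added arc leaves a set that contains $s$ but not $t$, while at
least $k$ added arcs leave every other nonempty proper set. By Menger's theorem,
a subgraph that contains the added arcs is strongly $k$-arc-connected if and
only if its original arcs contain $k$ arc-disjoint paths from $s$ to $t$. Next,
raise every cost below $M/n$ to $M/n$. Let $D$ be the resulting multigraph, and
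$\opt'$ the minimum power of a strongly $k$-arc-connected spanning subgraph of
$D$. Then $\opt' \leq \opt + M \leq 2\opt$ and $\opt' \leq nM$.

Put $\mu = n^3+1$. We build a bidirected instance with requirement $\mu k$.
Replace each vertex $v$ of $D$ by a complete graph $Q_v$ with zero costs and at
least $\mu k+1$ vertices. It contains $v$ itself and $\mu$ separate
{\em leaves} for each arc of $D$ entering $v$. For each arc $e=uv$ of $D$, join
$u$ to the $\mu$ leaves of $e$ by edges of cost $c(e)$. Every leaf is incident
with exactly one edge of positive cost.

A solution for $D$ gives a solution of the new instance with the same power.
Indeed, at least $\mu k$ arcs of cost zero leave any set that splits some
$Q_v$, and each arc of $D$ is represented by $\mu$ arcs.

Conversely, take a solution of the new instance with power at most
$n \cdot \opt' \leq n^2 M$. At most $n^3 = \mu-1$ leaves use their arc of
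positive cost, since each pays at least $M/n$. Let $H$ contain the arcs $uv$ of
$D$ whose cost is at most the power of $u$ in this solution. If $j$ arcs of $H$
leave a nonempty proper set $X$, then at most $\mu j + \mu - 1$ arcs of the
solution leave $\bigcup_{v \in X} Q_v$. This number is at least $\mu k$, so
$j \geq k$. Thus $H$ is feasible for $D$, with no larger power.

The new instance has size $n'$ polynomial in $n$, so
$\rho = 2^{\log^{1-\eps} n'}$ is at most $n$ for large $n$. An algorithm with
ratio $\rho$ for the new instance therefore gives the ratio $2\rho$ for the
original one.
\qed

\section{Conclusions}

With bidirected input, strong connectivity under any number of vertex failures
can be approximated within an absolute constant. There is no approximation
scheme for any $k$, unless $\mathrm{P}=\mathrm{NP}$. The case $k=1$ is APX-hard
\cite{CPS04}, and it reduces to any larger $k$ by adding $k-1$ vertices joined
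to all others at cost zero.

The constant $23.5$ is surely not the best possible, and for $k \leq 2$ the
algorithms of \cite{C12,CW06} have better ratios. Most of it comes from the
factor $11$ in Theorem \ref{t_bn}, and the factor $2$ of Lemma \ref{l_tau} that
multiplies it is tight. For $k=1$, the greedy algorithm of \cite{C12} gets below
this factor $2$ by using whole stars in the completion. We do not know how to do
the same for larger $k$.

\end{document}
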